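\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sets}{\mathsf{Set}}
\newcommand{\CHs}{\mathsf{CHaus}}
\newcommand{\pCalg}{\mathsf{pC^*alg}_1}

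\title{Quantum theory from sheaves with self-action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiomatics of operator algebras; piecewise C*-algebras; reconstruction of quantum theory}
\subjclass[2020]{Primary: 46L05, 81P05. Secondary: 46L10, 46L60, 18F20}

\begin{document}

\begin{abstract}
Flori and Fritz proposed to axiomatize operator algebras through measurements, their post-processing, and a self-action expressing that observables generate symmetries. Sums and products of noncommuting observables are undefined in this language. We prove a reconstruction theorem in it, with no restriction on the dimension.

First, their sheaves on compact Hausdorff spaces are exactly the piecewise C*-algebras, which solves a problem that they posed. Second, an almost C*-algebra with a covariant self-action and a finite-dimensional, invariant and separating set of states is a direct sum of complex matrix algebras. Third, we prove a Gelfand--Naimark theorem: an almost C*-algebra is faithfully representable on a Hilbert space if and only if it can be probed by a three-level system, and it is a W*-algebra if and only if it is complete with respect to such a probe.

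As a consequence, in a theory with composite systems and at least one nonclassical finite system, the observables of every system are operators on a complex Hilbert space, its dynamics is unitary conjugation, and its probabilities obey the Born rule. No linear, Jordan or group structure on the observables is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two observables that can be measured together can also be added: one measures both and adds the outcomes. There is no such recipe for incompatible observables, and yet their sum appears in the very first axiom of an operator algebra. Mackey's axiomatization of quantum mechanics avoids this sum, at the price of postulating Hilbert space outright~\cite{mackey}. Whether sums can be recovered from more operational assumptions is the existence problem studied by Gudder~\cite{gudder}.

Flori and Fritz~\cite{FF} suggested a candidate for the missing principle. They describe a physical system by its measurements with outcomes in each compact Hausdorff space, which form a sheaf $\CHs\to\Sets$. To this they add a \emph{self-action}: each unitary observable acts on the system as a symmetry, and it preserves exactly the observables compatible with it. The resulting structures are called \emph{almost C*-algebras}. Their aim was to characterize operator algebras in these terms, and thereby to reconstruct quantum theory. They showed that passing from a W*-algebra to its almost C*-algebra loses no information. The other half of the programme, which is to manufacture an operator algebra from an abstract sheaf with self-action, was left open.

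Here we carry out this other half. Some further axioms are unavoidable (Example~\ref{plane}), and ours are the following. Symmetries preserve the self-action itself. Observables living on mutually exclusive outcomes are compatible. There are enough states, and expectation values vary continuously under the dynamics. Any two systems can be combined, and systems described by finitely many parameters combine to another such system. Finally, some system with finitely many parameters is not classical.

Theorem~\ref{main} derives complex Hilbert space, unitary dynamics and the Born rule from these axioms, for all systems of the theory. If a system also contains the limits of its own unitary observables, then it is a W*-algebra. In particular, sums of incompatible observables then exist. Every W*-algebra occurs, including those of types II and III.

\subsection*{Summary and structure}

In Section~\ref{secsheaf}, we show that the sheaves of~\cite{FF} are the same thing as the piecewise C*-algebras of van den Berg and Heunen~\cite{vdBH}. This answers \cite[Problem~4.8]{FF} affirmatively and lets us work algebraically afterwards. Section~\ref{secsys} introduces the axioms for a single system.

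Section~\ref{secfin} classifies the finite systems as direct sums of matrix algebras (Theorem~\ref{finite}). No composite systems are needed here. The self-action generates a compact Lie group, and functional calculus forces its roots to be differences of measurement outcomes.

Section~\ref{secrep} contains the central result, Theorem~\ref{rep}. We couple an arbitrary system to a three-level system, which serves as an interferometer with three arms. Gleason's theorem provides the interference amplitudes, and these span a Banach space. The transformations of two of the arms act on this space with so many hermitian generators that the Vidav--Palmer theorem produces a C*-algebra.

Section~\ref{seccomp} shows that completeness forces the represented system to be a whole von Neumann algebra. This gives an equivalence between W*-algebras and an explicitly described category of sheaves with self-action (Corollary~\ref{equiv}). We also characterize C*-algebras, by a stronger closure condition. That characterization concerns objects only: we do not address the fullness question of~\cite{FF} for general C*-algebras. Section~\ref{sectheory} combines these results into the reconstruction theorem.

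\subsection*{Relation to other reconstructions}

The closest precursor in spirit is the work of Kapustin~\cite{kapustin}, which builds on Grgin and Petersen~\cite{GP}. It also combines composite systems with the principle that observables generate symmetries. However, it assumes that the observables form a Lie algebra, and it reaches Hilbert space only in finite dimensions.

The idea of testing a system against a small quantum system comes from Hanche-Olsen~\cite{HO}, who proved that a JB-algebra with a suitable tensor product with $M_2$ is the self-adjoint part of a C*-algebra; see also~\cite{BW}. Alfsen and Shultz~\cite{AS} reach the same conclusion from a correspondence between observables and generators. Both theorems start from a Jordan algebra, so that sums of arbitrary observables are given. The reconstructions following Hardy~\cite{hardy}, among which~\cite{BMU} also postulates that generators are observable, work with finite-dimensional convex sets. In infinite dimensions, the characterizations in~\cite{BuW,landsman,WW} obtain a Jordan algebra from conditions on the geometry of states or on filters and sequential measurements. We use no conditions of that kind.

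Heunen and Reyes~\cite{HR} showed that the projections of an AW*-algebra, together with a group acting on them, form a complete invariant. The analogous problem of recognizing which such structures arise is discussed in~\cite{heunen}.

\subsection*{Notation and conventions}

All C*-algebras are nonzero and unital, and all homomorphisms preserve the unit. As in~\cite{FF}, we write $\Cl(A)$, $\Rl(A)$ and $\Tl(A)$ for the normal, self-adjoint and unitary elements of $A$. Numbered references to~\cite{FF} are to its arXiv version.

A \emph{piecewise C*-algebra} is a set with a reflexive and symmetric relation of commutation, a sum and a product for commuting pairs, and a zero, unit, scalar multiplication, involution and norm. The one axiom is that every set of pairwise commuting elements lies in a subset which is a commutative C*-algebra under these operations. We call such subsets \emph{commutative subalgebras}, and write $C^*(S)$ for the one generated by a commuting set $S$. An element commuting with every member of $S$ commutes with all of $C^*(S)$. A \emph{piecewise $*$-homomorphism} is a map that preserves commutation and restricts to a $*$-homomorphism on each commutative subalgebra. The resulting category is $\pCalg$.

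\section{Sheaves $\CHs\to\Sets$ as piecewise C*-algebras}
\label{secsheaf}

We recall the definitions of~\cite[Section~3]{FF}. Let $\{f_i:X\to Y_i\}$ be a cone of compact Hausdorff spaces and $F:\CHs\to\Sets$ a functor. A family $\beta_i\in F(Y_i)$ is \emph{compatible} if $gf_i=hf_j$ always implies $F(g)(\beta_i)=F(h)(\beta_j)$. The \emph{sheaf condition} says that each compatible family comes from exactly one element of $F(X)$.

The cone is \emph{effective-monic} if the underlying set functor satisfies the sheaf condition on it. It is \emph{directed} if each $Y_i$ has a point-separating family of maps $g_i^j$ such that any two composites $g_i^jf_i$ and $g_{i'}^{j'}f_{i'}$ factor through a common $f_k$. The category $\Sh(\CHs)$ consists of the functors satisfying the sheaf condition on all directed effective-monic cones.

A piecewise C*-algebra $A$ defines the sheaf $X\mapsto\pCalg(C(X),A)$. Write $I=[0,1]$ and $\Box=I^2$. By~\cite[Theorem~4.5]{FF}, this construction is fully faithful, and a sheaf $F$ lies in its essential image if and only if
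\begin{equation}\label{sep}
F(\Box\times\Box)\longrightarrow F(\Box)\times F(\Box)
\end{equation}
is injective. Physically, this says that a joint measurement is determined by its marginals. It turns out to be automatic.

\begin{theorem}\label{sheaf}
The functor $\pCalg\to\Sh(\CHs)$ is an equivalence of categories.
\end{theorem}

\begin{proof}
Let $F$ be a sheaf. We show that $F(X\times I)\to F(X)\times F(I)$ is injective for every nonempty $X$. Applying this to $X=\Box\times I$ and to $X=\Box$ gives the injectivity of~\eqref{sep}.

Let $R$ be any of the three subspaces $I^2$, $\{s\le t\}$ and $\{s\ge t\}$ of $I^2$. Consider the cone on $X\times R$ whose three legs send $(x,s,t)$ to
\[
(x,s)\in X\times I,\qquad (x,t)\in X\times I,\qquad (s,t)\in R.
\]
The legs are surjective, so that the compatibility of a leg with itself is no condition. Suppose that $g(x,s)=h(x,t)$ on $X\times R$. Then $g=h$, because $R$ contains the diagonal. Moreover $g$ depends only on $x$, because $R$ always contains $(s,t)$ or $(t,s)$. If instead $g(x,s)=h(s,t)$ on $X\times R$, then both sides equal $h(s,s)$ and depend only on $s$. The last pair of legs is analogous.

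Hence, for any functor, a family is compatible exactly when any two of its members have the same marginal on their shared coordinate. In particular, the cone is effective-monic. The coordinate functions on the legs show that it is directed.

Now let $\beta,\beta'\in F(X\times I)$ have the same marginals, and push their common marginal in $F(I)$ forward along the diagonal $I\to R$. Together with $\beta$ and $\beta'$, this is a compatible family, so that it comes from some $\alpha_R\in F(X\times R)$. By uniqueness, both $\alpha_{\{s\le t\}}$ and $\alpha_{\{s\ge t\}}$ map to $\alpha:=\alpha_{I^2}$ under the inclusions. The map $m(x,s,t)=(x,\min(s,t))$ is the first leg on $\{s\le t\}$ and the second leg on $\{s\ge t\}$. Therefore $\beta=F(m)(\alpha)=\beta'$.
\end{proof}

\section{Physical systems as sheaves with self-action}
\label{secsys}

By Theorem~\ref{sheaf}, the following notion is precisely that of a sheaf with self-action.

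\begin{definition}[{\cite[Definitions~5.1 and~5.2]{FF}}]
An \emph{almost C*-algebra} is a piecewise C*-algebra $A$ with a piecewise automorphism $\act(u)$ for each $u\in\Tl(A)$, subject to two conditions. Unitaries $u$ and $v$ commute if and only if $\act(u)v=v$, and if they do, then $\act(uv)=\act(u)\act(v)$. An \emph{almost $*$-homomorphism} is a piecewise $*$-homomorphism $\zeta$ with $\zeta(\act(u)a)=\act(\zeta(u))\zeta(a)$.
\end{definition}

The normal part $\Cl(D)$ of a C*-algebra $D$ is an example, with $\act(u)a=uau^*$. The opposite convention of~\cite{FF} is obtained by replacing $\act(u)$ with $\act(u^*)$.

\begin{lemma}\label{basic}
A unitary $u$ commutes with an arbitrary element $a$ if and only if $\act(u)a=a$. An injective almost $*$-homomorphism reflects commutation.
\end{lemma}

\begin{proof}
The algebra $C^*(a)$ is spanned by its unitaries. So $u$ commutes with $a$ if and only if it commutes with all of these, and $\act(u)$ fixes $a$ if and only if it fixes all of these. This gives the first claim. If $\zeta(a)$ commutes with $\zeta(b)$, then $\zeta(\act(u)b)=\zeta(b)$ for every unitary $u\in C^*(a)$. For injective $\zeta$, it follows that $b$ commutes with all these unitaries, and hence with $a$.
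\end{proof}

\begin{definition}
An almost C*-algebra is \emph{covariant} if each $\act(u)$ is an almost $*$-homomorphism, that is, if
\begin{equation}\label{cov}
\act(\act(u)v)=\act(u)\act(v)\act(u)^{-1}.
\end{equation}
It is \emph{exclusive} if $a$ and $b$ commute whenever some $h$ commutes with each of them and satisfies $ha=a$ and $hb=0$.
\end{definition}

Both conditions hold in a C*-algebra. Covariance is the self-distributive law whose role in physics was pointed out by Fritz~\cite{fritz}. When $h$ is a projection, exclusivity says that one may measure $h$ first and decide between $a$ and $b$ afterwards. Its analogue for partial Boolean algebras is the logical exclusivity principle of~\cite{AB}.

\begin{definition}\label{statedef}
A \emph{state} of an almost C*-algebra $A$ is a function $\omega:A\to\Cl$ such that, for every commutative subalgebra $C$,
\begin{enumerate}
\item $\omega|_C$ is a state of $C$;
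\item $u\mapsto\omega(\act(u)a)$ is norm continuous on $\Tl(C)$ for every $a\in A$.
\end{enumerate}
\end{definition}

Thus a state assigns an outcome distribution to each measurement. Nothing is required of it on sums of noncommuting elements, as there are none. If $A$ is covariant and $\omega$ is a state, then so is $\omega\circ\act(w)$, since
\[
\omega(\act(w)\act(u)a)=\omega\big(\act(\act(w)u)\,\act(w)a\big).
\]
A set of states is \emph{invariant} if it is closed under all of these operations.

\begin{definition}\label{sysdef}
A \emph{system} is a covariant and exclusive almost C*-algebra $A$ together with an invariant set $S$ of states, such that $S$ separates the elements of $A$ and each nonzero projection has probability $1$ in some state of $S$. It is \emph{finite} if $S$ spans a finite-dimensional space of functions on $A$.
\end{definition}

A single system need not be quantum. The next example is based on the quandle of rotations of the plane~\cite{fritz}. It also shows that the forgetful functor of~\cite[Problem~5.3]{FF} is not essentially surjective.

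\begin{example}\label{plane}
Take one copy of $\Cl^2$ for each point $z$ of the Euclidean plane, with minimal projections $p_z$ and $1-p_z$, and identify the scalars in all copies. Elements commute when they lie in a common copy. Let the unitary $\lambda p_z+\mu(1-p_z)$ permute the $p_w$ by the rotation about $z$ through the angle $\arg(\lambda/\mu)$. Every continuous function $f$ from the plane to $[0,1]$ gives a state with $\omega(p_z)=f(z)$, and with these states we obtain a system.

Let $\zeta$ be an almost $*$-homomorphism from this system to a C*-algebra. Any two points $z,w$ are related by a rotation through an arbitrarily small angle $\theta>0$ about a distant centre. Hence $\zeta(p_z)$ and $\zeta(p_w)$ are conjugate by a unitary within $\theta$ of $1$. This gives $\zeta(p_z)=\zeta(p_w)$, so that $\zeta$ is not injective.
\end{example}

\section{Finite systems as matrix algebras}
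\label{secfin}

For finite systems, such examples do not exist. The proof uses only part of Definition~\ref{sysdef}.

\begin{theorem}\label{finite}
Let $A$ be a covariant almost C*-algebra with an invariant separating set $S$ of states that spans a finite-dimensional space. Then
\[
A\cong\Cl(M_{n_1}\oplus\dots\oplus M_{n_r})
\]
as an almost C*-algebra, for some $n_1,\dots,n_r\geq 1$.
\end{theorem}

We use the standard structure theory of compact Lie groups~\cite[Chapter~IV]{knapp}, together with Kostant's convexity theorem~\cite{kostant}. The latter says that the orthogonal projection to a Cartan subalgebra $\tl$ of the adjoint orbit of $x\in\tl$ is the convex hull of the Weyl group orbit of $x$.

\begin{proof}
Regard each element of $A$ as a function on $S$. These functions span a finite-dimensional space $V$, and the map $A\to V$ is injective and linear on commutative subalgebras. So the commutative subalgebras have dimension at most $\dim V$.

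The group $G$ generated by the $\act(u)$ permutes $S$. It therefore acts linearly and faithfully on $V$, preserving the supremum norm. For $a\in\Rl(A)$, the one-parameter group $\act(e^{ita})$ is continuous, and thus of the form $\exp(t\partial_a)$ with $\partial_a\in\operatorname{End}(V)$. The map $\partial$ is real linear on each commutative subalgebra, and covariance gives $\partial_{ga}=g\partial_ag^{-1}$ for $g\in G$.

It follows that the real span $\gl$ of the $\partial_a$ is a Lie algebra. Every unitary in $A$ is an exponential, so that $G$ is the connected Lie subgroup of $GL(V)$ with Lie algebra $\gl$. Since $G$ is bounded, $\gl$ is a compact Lie algebra. We will use the following observation twice:
\begin{equation}\label{rigid}
\text{a connected, pairwise commuting subset of a $G$-orbit in $A$ is a single point.}
\end{equation}
Indeed, it lies in a finite-dimensional commutative subalgebra, which has only finitely many elements with a given spectrum.

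\smallskip
\emph{Step 1: $a,b\in\Rl(A)$ commute if and only if $[\partial_a,\partial_b]=0$.}
Put $b_t=\exp(t\partial_a)b$. If $a$ and $b$ commute, then $b_t=b$, and $[\partial_a,\partial_b]=0$ by covariance. Conversely, if the bracket vanishes, then $\partial_{b_t}=\partial_b$ for all $t$. Hence $\act(e^{isb_r})=\act(e^{isb_t})$ fixes $b_t$ for all $r,s,t$, and the $b_t$ commute pairwise. By~\eqref{rigid} we have $b_t=b$, so that $a$ commutes with $b$.

\smallskip
\emph{Step 2: $\partial$ is surjective and $\gl$ is semisimple.}
Fix a maximal commutative subalgebra $C\cong\Cl^n$, with minimal projections $e_1,\dots,e_n$. Choose a maximal abelian subalgebra $\tl\subseteq\gl$ containing $\mathfrak s:=\partial(\Rl(C))$. By Step~1 and maximality, $\partial_a\in\tl$ implies $a\in C$. So $\mathfrak s$ is invariant under the Weyl group. Moreover, every element of $\gl$ is conjugate into $\tl$, and therefore every element of $\Rl(A)$ is conjugate into $C$.

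By Kostant's theorem, every $\partial_a$ now projects into $\mathfrak s$. The $\partial_a$ span $\gl$, so that $\mathfrak s=\tl$, and hence $\partial(\Rl(A))=\gl$. If $\partial_a$ is central, then $a$ commutes with everything by Step~1, and $\partial_a=0$. Thus $\gl$ is semisimple and $G$ is compact.

The elements commuting with all of $A$ form a subalgebra $Z\subseteq C$, and $\Rl(Z)$ is the kernel of $\partial$ on $\Rl(C)$. We identify $\tl$ with $\Rl^n/\Rl(Z)$.

\smallskip
\emph{Step 3: every root has the form $x\mapsto x_j-x_k$.}
We take the roots to be real, so that $x\in\tl$ acts on the root space of $\alpha$ by $i\alpha(x)$. Since $\exp(2\pi\partial_{e_j})=\act(1)=\mathrm{id}$, each $\alpha(e_j)$ is an integer. Let $G_\alpha$ be the connected subgroup whose Lie algebra is the copy of $\mathfrak{su}(2)$ associated to $\alpha$, and let $w\in G_\alpha$ represent the reflection in $\alpha$.

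As $w$ preserves $\tl$, it preserves $C$ and permutes the $e_j$. It fixes $Z$ pointwise and acts as a reflection on $\Rl^n/\Rl(Z)$. Being orthogonal on $\Rl^n$, it is also a reflection there, and hence a transposition $(j\,k)$. Exchanging $j$ and $k$ if necessary, we get $\alpha(x)=\ell(x_j-x_k)$ with an integer $\ell\ge1$.

Suppose that $\ell\ge2$. Then $u=e^{2\pi ie_j/\ell}$ generates the same algebra as $e_j$. The element $\act(u)\in G$ acts trivially on the Lie algebra of $G_\alpha$, and so commutes with $G_\alpha$. Hence it fixes $ge_j$ for all $g\in G_\alpha$, which means that $e_j$ commutes with all these $ge_j$. The orbit $G_\alpha e_j$ is therefore pairwise commuting, and is a point by~\eqref{rigid}. This contradicts $we_j=e_k$. So $\ell=1$.

\smallskip
\emph{Step 4: the isomorphism.}
Write $j\sim k$ if $j=k$ or $x_j-x_k$ is a root. This is an equivalence relation, since the root system is invariant under its reflections. The roots have no common kernel in $\tl$, so that $Z$ consists of the vectors that are constant on the equivalence classes. Let $M$ be the direct sum of matrix algebras with one block for each class, containing $C$ as its diagonal.

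The centre of $G$ lies in $\exp\tl$, which fixes $C$ pointwise. It therefore fixes every conjugate of $C$, and is trivial. By the isomorphism theorem for compact semisimple groups, we may identify $G$ with the group of inner automorphisms of $M$ in such a way that $\exp(\partial_c)$ is conjugation by $e^{ic}$ for $c\in\Rl(C)$. The normalizer of $\tl$ acts on $C$ by the same permutations in $A$ as in $M$, since this is true of $\exp\tl$ and of the reflections.

We claim that for $c,c'\in\Rl(C)$ and $g\in G$, the equation $gc=c'$ holds in $A$ if and only if it holds in $M$. Either equation gives $\Ad(g)\partial_c\in\tl$. Hence $g=wh$, where $w$ normalizes $\tl$ and $h$ centralizes $\partial_c$. The centralizer of $\partial_c$ in $G$ is connected, so that it fixes $c$ in $A$ by Steps~1 and~2. The same holds in $M$, which also satisfies the hypotheses of the theorem. Thus $gc=wc$ on both sides, and the claim follows.

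Sending $gc\in A$ to $gc\in M$ therefore defines a $G$-equivariant bijection $\Rl(A)\to\Rl(M)$. On either side, each commutative subalgebra is generated by one self-adjoint element, and so lies in a conjugate of $C$. Hence the bijection extends, via real and imaginary parts, to a piecewise $*$-isomorphism $A\to\Cl(M)$. It preserves the self-actions because the unitary $g(e^{ic})$ acts as $g\exp(\partial_c)g^{-1}$ on both sides.
\end{proof}

\begin{remark}
Step~3 derives Bohr's frequency condition: the frequencies of the motion generated by an observable are the differences of its possible values.
\end{remark}

\begin{example}
Covariance cannot be omitted. On $\Cl(M_2)$, let diagonal unitaries act by $a\mapsto u^*au$ and all others by $a\mapsto uau^*$. With the usual states, this satisfies the other hypotheses of Theorem~\ref{finite}. It violates~\eqref{cov}, and so does not come from a C*-algebra.
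\end{example}

\section{Probed systems as operators on Hilbert space}
\label{secrep}

We now drop all finiteness assumptions. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\Cl^3$, with matrix units $e_{jk}\in M_3$ and $e_j=e_{jj}$. Let $p_\pm$ be the projection onto $\varepsilon_1\pm\varepsilon_3$. We put $Q=M_3\oplus\Cl$, where the second summand only serves to allow for nonunital copies of $M_3$.

\begin{definition}\label{probedef}
A \emph{probe} for an almost C*-algebra $B$ consists of:
\begin{enumerate}
\item a covariant and exclusive almost C*-algebra $A$, with almost $*$-homomorphisms $B\to A$ and $\Cl(Q)\to A$ whose ranges commute elementwise;
\item a nonempty set $\Sigma$ of states of $A$ with $\omega(p_+)=1$, which separates the elements of $B$ and is invariant under $\act(u)$ for $u\in\Tl(B)$.
\end{enumerate}
\end{definition}

Here and below, we suppress the two maps into $A$ from the notation. We do not assume that $A$ is a tensor product in any sense.

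\begin{example}\label{standard}
A C*-algebra $D$ has the probe $A=\Cl(D\otimes M_3)$, where the summand $\Cl\subseteq Q$ is sent to zero. The set $\Sigma$ consists of the products of a linear state of $D$ with the pure state supported on $p_+$. For a W*-algebra, one may use the normal states only.
\end{example}

\begin{theorem}\label{rep}
Given a probe for $B$, there are a C*-algebra $K$ and an almost $*$-homomorphism $\pi:B\to\Cl(K)$ with the following property. For every state $\omega$ of $A$ with $\omega(p_+)=1$, there is a linear state $\varphi_\omega$ of $K$ such that
\[
\omega(b)=\varphi_\omega(\pi(b))\qquad\text{for all }b\in B.
\]
In particular, an almost C*-algebra has an injective almost $*$-homomorphism into a C*-algebra if and only if it has a probe.
\end{theorem}

The proof takes up the rest of this section, for which we fix a probe. Encoding products in off-diagonal positions of $3\times3$ matrices goes back to von Neumann's coordinatization theorem~\cite{vN}. The way in which we read off $\varphi_\omega$ is modelled on the Hadamard test of quantum computation.

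\subsection*{Controlled transformations}

For $u\in\Tl(B)$ and a projection $e\in Q$, the controlled unitary
\[
u_e:=ue+(1-e)\in\Tl(A)
\]
is defined by operations on commuting elements. Let $\Gamma$ be the free group on the set $\Tl(B)$. We write $\kappa_e$ for the homomorphism from $\Gamma$ to the automorphisms of $A$ with $\kappa_e(u)=\act(u_e)$. We abbreviate $\kappa_{e_j}$ to $\kappa_j$, and omit the subscript when $e$ is the unit of $Q$, so that $\kappa(u)=\act(u)$.

\begin{lemma}\label{control}
Let $e,f\in Q$ be orthogonal projections and $\gamma,\delta\in\Gamma$.
\begin{enumerate}
\item\label{cfix} If $m\in\Cl(Q)$ commutes with $e$, then $\kappa_e(\gamma)$ fixes $m$. If $m$ is also unitary, then $\kappa_e(\gamma)$ commutes with $\act(m)$.
\item\label{ccomm} $\kappa_e(\gamma)$ commutes with $\kappa_f(\delta)$, and $\kappa_{e+f}(\gamma)=\kappa_e(\gamma)\kappa_f(\gamma)$.
\end{enumerate}
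\end{lemma}

\begin{proof}
In~(\ref{cfix}), the elements $u$, $e$ and $m$ commute pairwise, so that $u_e$ commutes with $m$. For~(\ref{ccomm}), apply exclusivity to $a=(v-1)f$, $b=(u-1)e$ and $h=f$. This shows that $u_e$ commutes with $v_f$ for all $u,v\in\Tl(B)$, and so do their actions. Hence $\gamma\mapsto\kappa_e(\gamma)\kappa_f(\gamma)$ is a homomorphism. It agrees with $\kappa_{e+f}$ on generators, since $u_{e+f}=u_eu_f$.
\end{proof}

Let $\Omega$ be the set of all states of $A$. Each $a\in A$ defines a function $\hat a\in\ell^\infty(\Omega)$ by evaluation. The group generated by the self-action acts on $\ell^\infty(\Omega)$ by the linear isometries $(gF)(\omega)=F(\omega\circ g)$, and we have $g\hat a=\widehat{ga}$.

Gleason's theorem~\cite{gleason} says that a nonnegative function on the projections of $M_3$ which is additive on orthogonal pairs extends to a positive linear functional. So each $\omega\in\Omega$ agrees on $\Cl(M_3)$ with a positive linear functional of norm at most $1$. Hence $m\mapsto\hat m$ extends to a linear map $M_3\to\ell^\infty(\Omega)$, and
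\begin{equation}\label{half}
\|\hat e_{13}\|\le\tfrac12.
\end{equation}

Let $\Cl\Gamma$ be the group algebra, with involution $\gamma^*=\gamma^{-1}$, and identify $\Cl^2$ with the span of $\varepsilon_1$ and $\varepsilon_2$. We define the \emph{amplitudes} by the linear map
\[
\Theta:(\Cl\Gamma)^2\longrightarrow\ell^\infty(\Omega),\qquad
\Theta(\gamma\xi):=\kappa_{e_1+e_2}(\gamma)\,\widehat{\xi\varepsilon_3^*}\qquad(\gamma\in\Gamma,\ \xi\in\Cl^2).
\]

\begin{lemma}\label{rules}
For $y\in(\Cl\Gamma)^2$, $\gamma,\delta\in\Gamma$ and $w\in U(2)$, extended by the identity to a unitary of $Q$, we have
\begin{align}
\kappa_1(\delta)\,\Theta(y)&=\Theta(\diag(\delta,1)y),\label{left}\\
\act(w)\,\Theta(y)&=\Theta(wy),\label{rot}\\
\kappa_3(\delta)\,\Theta(\gamma\varepsilon_1)&=\Theta(\gamma\delta^{-1}\varepsilon_1),\label{right}\\
\kappa(\delta)\,\Theta(\gamma\varepsilon_1)&=\Theta(\delta\gamma\delta^{-1}\varepsilon_1).\label{conj}
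\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{control}(\ref{cfix}) and linearity, $\kappa_e(\gamma)$ fixes $\hat m$ for every $m\in M_3$ commuting with $e$. In particular, $\kappa_2(\gamma)$ fixes $\hat e_{13}$ and $\kappa_1(\gamma)$ fixes $\hat e_{23}$. Together with Lemma~\ref{control}(\ref{ccomm}), this gives $\Theta(\gamma\varepsilon_j)=\kappa_j(\gamma)\hat e_{j3}$ for $j=1,2$, and then~\eqref{left}.

Next, $\act(w)$ commutes with $\kappa_{e_1+e_2}(\gamma)$ and sends $\hat m$ to $\widehat{wmw^*}$. This is~\eqref{rot}.

Since $\kappa_1(\delta)\kappa_3(\delta)=\kappa_{e_1+e_3}(\delta)$ fixes $\hat e_{13}$, we have
\[
\kappa_3(\delta)\kappa_1(\gamma)\hat e_{13}=\kappa_1(\gamma)\kappa_3(\delta)\hat e_{13}=\kappa_1(\gamma\delta^{-1})\hat e_{13},
\]
which is~\eqref{right}. Finally, $\kappa(\delta)=\kappa_1(\delta)\kappa_3(\delta)\kappa_{1-e_1-e_3}(\delta)$, and the last factor fixes $\kappa_1(\gamma)\hat e_{13}$. This gives~\eqref{conj}.
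\end{proof}

\subsection*{Where does the C*-identity come from?}

An element $h$ of a complex Banach algebra with $\|1\|=1$ is \emph{hermitian} if $\|e^{ith}\|=1$ for all real $t$. The hermitian elements form a real subspace $\mathcal H$ which is closed under $(h,k)\mapsto i[h,k]$, and $\mathcal H+i\mathcal H$ is norm closed. The Vidav--Palmer theorem says that if $\mathcal H+i\mathcal H$ is the whole algebra, then it is a C*-algebra with its given norm and the involution $h+ik\mapsto h-ik$. See~\cite[\S\S5--6]{BD} for these facts.

Let $E\subseteq\ell^\infty(\Omega)$ be the closure of the range of $\Theta$. Let $\mathcal G\subseteq M_2(\Cl\Gamma)$ be the group generated by $U(2)$ and the matrices $\diag(\gamma,1)$. By~\eqref{left} and~\eqref{rot}, we have $\|\Theta(xy)\|=\|\Theta(y)\|$ for $x\in\mathcal G$. The linear span of $\mathcal G$ is an algebra containing $M_2$ and all $\diag(\gamma,1)$, so that it is all of $M_2(\Cl\Gamma)$. Therefore
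\[
\lambda(x)\Theta(y):=\Theta(xy)
\]
defines a representation $\lambda$ of $M_2(\Cl\Gamma)$ by bounded operators on $E$, in which $\mathcal G$ acts by isometries.

The closed subspace $E_1:=\lambda(e_1)E$ is the closed span of the $\Theta(\gamma\varepsilon_1)$. It is nonzero, since $\hat e_{13}(\omega)=\frac12$ for $\omega\in\Sigma$. For $x\in\Cl\Gamma$, let $L(x)$ be the restriction of $\lambda(xe_1)$ to $E_1$. By~\eqref{left}, $L(\gamma)$ is the restriction of $\kappa_1(\gamma)$. We define $K$ as the closure of $L(\Cl\Gamma)$ in the operator norm.

\begin{lemma}\label{cstar}
$K$ is a C*-algebra, and $L:\Cl\Gamma\to K$ is a $*$-homomorphism.
\end{lemma}

\begin{proof}
Since $U(2)$ acts by isometries, $\lambda(m)$ is hermitian for every self-adjoint $m\in M_2$. Let $x=z\gamma$ with $|z|=1$ and $\gamma\in\Gamma$. Conjugating $e_{12}+e_{21}$ by $\diag(x,1)\in\mathcal G$ shows that $\lambda(xe_{12}+x^*e_{21})$ is hermitian as well. Now
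\[
i\left[\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\begin{pmatrix}0&x\\ x^*&0\end{pmatrix}\right]
=\begin{pmatrix}x+x^*&0\\0&-(x+x^*)\end{pmatrix}.
\]
So the image of the right-hand side under $\lambda$ is hermitian. It preserves $E_1$, where it restricts to $L(x+x^*)$. Hence $L(x+x^*)$ is hermitian.

The elements $x+x^*$ span the self-adjoint part of $\Cl\Gamma$ over $\Rl$. Thus $L$ sends every self-adjoint element to a hermitian one. The closed subspace $\mathcal H+i\mathcal H$ of $K$ is then dense, and the Vidav--Palmer theorem gives both claims.
\end{proof}

\subsection*{Recovering functional calculus}

So far, $L$ knows nothing about the additive structure of $B$. To bring it in, fix a commutative subalgebra $C\subseteq B$ and $\omega\in\Omega$. For positive $c\in C$, Gleason's theorem applies to the function $e\mapsto\omega(ce)$ on the projections of $M_3$. Hence there is a unique bilinear form $\beta$ on $C\times M_3$ with
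\[
\beta(c,m)=\omega(cm)\qquad\text{for normal }m.
\]
The functional $\beta(c,-)$ is positive when $c$ is. Splitting $m$ into real and imaginary parts gives
\begin{equation}\label{bound}
|\beta(c,m)|\le2\|m\|\,\omega(|c|).
\end{equation}

\begin{lemma}\label{linear}
$\Theta(u\varepsilon_1)(\omega)=\beta(u,e_{13})$ for all $u\in\Tl(C)$.
\end{lemma}

\begin{proof}
Let $m=ye_{13}+\bar ye_{31}$ with $y\in\Tl$. It suffices to prove
\begin{equation}\label{goal}
\omega(\act(u_{e_1})m)=y\beta(u,e_{13})+\bar y\beta(u^*,e_{31}),
\end{equation}
since the lemma is a linear combination of the cases $y=1$ and $y=i$. We approximate $u$ by a unitary which is locally constant with high probability.

Let $\mu$ be the distribution of $u$ in the state $\omega$, and let $\eta>0$ be small. Cut the circle at finitely many points of $\mu$-measure zero into open arcs of length at most $\eta$. In the $k$-th arc, choose closed arcs $I_k\subseteq\operatorname{int}J_k\subseteq J_k$ such that $\mu(\bigcup_kI_k)>1-\eta$, and pick $z_k\in I_k$. Choose continuous functions $f_k,h_k:\Tl\to[0,1]$ with
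\[
f_k=1\text{ on }I_k,\qquad h_kf_k=f_k,\qquad h_k=0\text{ outside }J_k.
\]
Also choose a continuous $\theta:\Tl\to\Tl$ which equals $z_k$ on $J_k$ and satisfies $|\theta(z)-z|\le2\eta$. Put $v=\theta(u)$, and write $f_k,h_k$ also for the elements $f_k(u),h_k(u)\in C$.

The element $h_k$ commutes with both $f_km$ and $(\bar z_kv-1)e_1$. It acts as a unit on the former and annihilates the latter. By exclusivity, $f_km$ commutes with $(\bar z_kv)_{e_1}$, and is therefore fixed by its action. Now $v_{e_1}$ is the commuting product of $(\bar z_kv)_{e_1}$ with the unitary $z_ke_1+(1-e_1)$ of $Q$. The actions of all these unitaries fix $C$. Hence $a:=\act(v_{e_1})m$ commutes with $C$, and
\[
f_ka=\act(v_{e_1})(f_km)=f_k\,(z_kye_{13}+\bar z_k\bar ye_{31}).
\]
With $c=\sum_kz_kf_k$, summing the expectation values gives
\[
\omega\Big(\sum_kf_ka\Big)=y\beta(c,e_{13})+\bar y\beta(c^*,e_{31}).
\]
Since $\|a\|\le1$ and $1-\sum_kf_k$ is positive with expectation less than $\eta$, the left-hand side is within $\eta$ of $\omega(a)$. Since $\omega(|u-c|)\le2\eta$, the right-hand side is within $8\eta$ of that of~\eqref{goal}, by~\eqref{bound}.

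As $\eta\to0$, we have $v_{e_1}\to u_{e_1}$ in $C^*(u,e_1)$. So $\omega(a)\to\omega(\act(u_{e_1})m)$ by Definition~\ref{statedef}, which proves~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
Let $C\subseteq B$ be a commutative subalgebra, and suppose that $\sum_kz_ku_k=0$ in $C$, with $z_k\in\Cl$ and $u_k\in\Tl(C)$. Lemma~\ref{linear} gives $\sum_kz_k\Theta(u_k\varepsilon_1)=0$. Applying $\kappa_3(\gamma^{-1})$ and using~\eqref{right}, we get $\sum_kz_k\Theta(u_k\gamma\varepsilon_1)=0$ for every $\gamma\in\Gamma$. This means that $\sum_kz_kL(u_k)=0$.

Hence $u\mapsto L(u)$ extends to a linear map $C\to K$. On $\Tl(C)$ it is a homomorphism to the unitary group of $K$, by Lemma~\ref{cstar} and the multiplicativity of $\act$ on commuting unitaries. So the extension is a $*$-homomorphism. These maps agree on intersections of commutative subalgebras, which are again spanned by their unitaries. Together they define a piecewise $*$-homomorphism $\pi:B\to\Cl(K)$.

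For $u,v\in\Tl(B)$, we have $(\act(u)v)_{e_1}=\act(u)(v_{e_1})$. Covariance and Lemma~\ref{control}(\ref{ccomm}) therefore give
\[
\kappa_1(\act(u)v)=\kappa(u)\kappa_1(v)\kappa(u)^{-1}=\kappa_1(u)\kappa_1(v)\kappa_1(u)^{-1}.
\]
Thus $\pi(\act(u)v)=\pi(u)\pi(v)\pi(u)^*$. By linearity on commutative subalgebras, the same holds with any $b\in B$ in place of $v$. So $\pi$ is an almost $*$-homomorphism.

Now let $\omega\in\Omega$ with $\omega(p_+)=1$, so that $\omega$ restricts on $M_3$ to the pure state supported on $p_+$. Define
\[
\varphi_\omega(T):=2\,(T\hat e_{13})(\omega)\qquad(T\in K).
\]
Then $\varphi_\omega(1)=1$, and $\|\varphi_\omega\|\le1$ by~\eqref{half}. Hence $\varphi_\omega$ is a state of the C*-algebra $K$.

For $c\in C$ with $0\le c\le1$, the positive functionals $\beta(c,-)$ and $\beta(1-c,-)$ add up to the pure state $\omega|_{M_3}$. So $\beta(c,-)$ is a multiple of that state, and the factor is $\omega(cp_+)=\omega(c)$. By linearity, $\beta(c,e_{13})=\frac12\omega(c)$ for all $c\in C$. Lemma~\ref{linear} now gives $\varphi_\omega(\pi(u))=\omega(u)$ for $u\in\Tl(C)$, and therefore $\varphi_\omega\circ\pi=\omega$ on $B$.

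Finally, $\pi$ is injective because $\Sigma$ separates $B$. Conversely, if $B$ embeds into a C*-algebra, then Example~\ref{standard} supplies a probe for it.
\end{proof}

\begin{remark}
The conclusion can fail for states in which the three-level system is not prepared purely. There is a C*-algebra $D$ with a nonlinear normalized $2$-quasitrace, by a theorem of OpenAI presented in~\cite{BR}. Its normalized extension to $D\otimes M_3$ is a state in the sense of Definition~\ref{statedef}, continuity being trivial by unitary invariance. For the probe of Example~\ref{standard}, the map $\pi$ is multiplicative on all unitaries, and so extends to a $*$-homomorphism by~\cite[Proposition~4.7]{FF}. Hence the quasitrace is not of the form $\varphi\circ\pi$.
\end{remark}

\section{Complete systems as W*-algebras}
\label{seccomp}

Theorem~\ref{rep} provides sums of noncommuting observables as operators, but these may lie outside the original system.

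\begin{example}
Let $B$ consist of the normal elements of $C([0,1],M_2)$ with finite spectrum. Two nontrivial projections in this algebra commute only if they are equal or complementary. So $B$ is an almost C*-algebra whose maximal commutative subalgebras are copies of $\Cl^2$, and it has a probe.

If $B$ were the normal part of a C*-algebra, then that algebra would have to be $M_2$. Evaluation at $0$ would then be a noninjective almost $*$-homomorphism out of $M_2$. This is impossible by~\cite[Theorem~5.4]{FF}, which says that every almost $*$-homomorphism from a W*-algebra to a C*-algebra extends uniquely to a $*$-homomorphism.
\end{example}

In the strong operator topology, closedness is enough to rule this out. The self-action is essential here, since a complete sublattice of projections need not be the projection lattice of a von Neumann algebra~\cite{AD}.

\begin{theorem}\label{closure}
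Let $B$ be a set of normal operators on a Hilbert space $H$ such that:
\begin{enumerate}
\item\label{h1} the unital C*-algebra generated by any commuting subset of $B$ lies in $B$;
\item\label{h2} $uBu^*\subseteq B$ for every unitary $u\in B$;
\item\label{h3} the unitaries in $B$ form a strongly closed subset of the unitary group of $H$.
\end{enumerate}
Then $B$ is the set of all normal elements of the von Neumann algebra $M=B''$.
\end{theorem}

\begin{proof}
If $C\subseteq B$ is a commutative C*-algebra, then every unitary of $C''$ is a strong limit of unitaries of $C$, by Kaplansky's density theorem. So the von Neumann algebra generated by any commuting subset of $B$ lies in $B$. Let $P$ be the set of projections in $B$. It generates $M$, and it is strongly closed, as one sees by passing from $p$ to $1-2p$. It suffices to show that $P$ contains every projection of $M$.

\smallskip
\emph{Step 1: the span of $P$ is a Lie algebra.}
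Let $V$ be the $\sigma$-weakly closed complex span of $P$. Let $N$ be the group of unitaries $w\in M$ with $wPw^*=P$, which is strongly closed in $\Tl(M)$. The self-adjoint $x$ with $e^{itx}\in N$ for all $t$ form a real vector space by the Trotter formula, and this space contains $P$ by~(\ref{h2}). Its unit ball is convex and strongly closed, so that the space is $\sigma$-weakly closed by the Krein--\v Smulian theorem. Hence
\begin{equation}\label{expN}
e^{ix}\in N\qquad\text{for all self-adjoint }x\in V.
\end{equation}
Since $N$ normalizes $V$, differentiation gives $[V,V]\subseteq V$.

\smallskip
\emph{Step 2: if $p\in P$ and $x\in V\cap pM(1-p)$, then the range projection of $x$ is in $P$.}
We have
\[
\big[[x,x^*],(xx^*)^kx\big]=2(xx^*)^{k+1}x.
\]
So $V$ contains all $(xx^*)^kx$, and therefore $f(xx^*)x$ for every continuous $f$. Hence it contains the partial isometry
$v=\lim_{\epsilon\to0}(xx^*+\epsilon)^{-1/2}x$
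from the polar decomposition of $x$, this being a bounded strong limit.

By~\eqref{expN}, the unitary $w=\exp(\frac\pi2(v-v^*))$ lies in $N$. It exchanges $vv^*\le p$ with $v^*v\le1-p$ and is the identity on the complement of their sum. Thus $p'=wpw^*=p-vv^*+v^*v$ is in $P$ and commutes with $p$. So $vv^*=p(1-p')\in P$.

\smallskip
\emph{Step 3: $V=M$, and $P$ is a complete sublattice.}
Let $p,q\in P$, and put $h=pqp$ and $x=pq(1-p)$. Since $[p,q]=x-x^*$ and $[p,[p,q]]=x+x^*$, the space $V$ contains $x$, and also
\[
y=q-x-x^*=pqp+(1-p)q(1-p).
\]
From $x(1-p)q(1-p)=(1-h)x$, we obtain $[y,h^kx]=(2h-1)h^kx$. By induction, $h^kx\in V$ for all $k$. Hence $f(h)x\in V$ for every bounded Borel function $f$.

Since $xx^*=h-h^2$, the range projection of $\chi_\Delta(h)x$ is $\chi_\Delta(h)$ for each Borel set $\Delta\subseteq(0,1)$. These spectral projections lie in $P$ by Step~2. So does
\[
p-\chi_{(0,1)}(h)=p\wedge q+p\wedge(1-q).
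\]
This projection commutes with $q$, and multiplying it by $q$ shows that $\chi_{\{1\}}(h)=p\wedge q\in P$. By the spectral theorem $h\in V$, and therefore $pq=h+x\in V$.

It follows that $V$ is a $*$-algebra, so that $V=M$. By~\eqref{expN}, $P$ is invariant under all unitaries of $M$. It is closed under finite meets, complements and monotone limits, and hence under arbitrary joins.

\smallskip
\emph{Step 4: every projection $r\in M$ is in $P$.}
After subtracting the largest element of $P$ below $r$, we may assume that $r$ dominates no nonzero element of $P$. We must then show that $r=0$.

Let $p\in P$. The self-adjoint operator $s=p+r-1$ satisfies $sp=rs$, and $s^2$ commutes with $p$ and $r$, with $ps^2=prp$. The range projection of $pr(1-p)$ is $p\chi_{(0,1)}(s^2)$, and it lies in $P$ by Step~2. The symmetry $2\chi_{[0,\infty)}(s)-1$ conjugates it to $r\chi_{(0,1)}(s^2)$. The latter is thus an element of $P$ below $r$, and vanishes. So $pr(1-p)=0$ for all $p\in P$, which means that $r$ is central.

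Let $1-z$ be the join of the range projections of all elements of $pM(1-p)$, for all $p\in P$. Then $z\in P$, and $z$ is central by unitary invariance. For $x\in pM(1-p)$, the range projection of $rx$ is an element of $P$ below $r$, so that $rx=0$. Hence $r\le z$.

On the other hand, $zpM(1-p)=0$ shows that $zp$ is central for each $p\in P$. So $zP$ is a commuting subset of $B$, and it generates $zM$. Therefore $r\in zM\subseteq B$, and $r=0$.
\end{proof}

\subsection*{Completeness in operational terms}

To apply this to an abstract system, we need to express closeness of two unitaries without subtracting them. A probe does this for us. For $\omega\in\Sigma$ and $\gamma,\delta\in\Gamma$, put
\[
d_\omega(\gamma,\delta):=\omega\big(\kappa_1(\gamma)\kappa_3(\delta)p_-\big).
\]
This is the probability of a click at the dark port of an interferometer in which $\gamma$ is applied on one arm and $\delta$ on another.

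\begin{definition}
A probe is \emph{complete} if the following holds. Whenever a net $(u_i)$ in $\Tl(B)$ satisfies $d_\omega(u_i,u_j)\to0$ and $d_\omega(u_i^*,u_j^*)\to0$ for all $\omega\in\Sigma$, there is $u\in\Tl(B)$ with $d_\omega(u_i,u)\to0$ for all $\omega\in\Sigma$.

A probe is \emph{saturated} if for every sequence $(\gamma_n)$ in $\Gamma$ with $\sup_\omega d_\omega(\gamma_n,\gamma_m)\to0$, there is $u\in\Tl(B)$ with $\sup_\omega d_\omega(\gamma_n,u)\to0$.
\end{definition}

Saturation includes the requirement that a succession of controlled transformations is again controlled by one observable. Completeness asks only for limits of single observables.

\begin{theorem}\label{char}
An almost C*-algebra $B$ is isomorphic to the normal part of
\begin{enumerate}
\item\label{cW} a W*-algebra if and only if it has a complete probe;
\item\label{cC} a C*-algebra if and only if it has a saturated probe.
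\end{enumerate}
\end{theorem}

\begin{proof}
Given a probe, let $H$ be the direct sum of the GNS representations of $K$ for the states $\varphi_\omega$ with $\omega\in\Sigma$, and let $\xi_\omega$ be the cyclic vectors. The resulting representation of $B$ on $H$ is injective, and we identify $B$ with its image. By Lemma~\ref{basic}, it satisfies hypotheses~(\ref{h1}) and~(\ref{h2}) of Theorem~\ref{closure}. Each word $\gamma\in\Gamma$ acts on $H$ as the corresponding product of unitaries.

Since $p_-=\frac12(e_1+e_3-e_{13}-e_{31})$, equation~\eqref{right} gives
\begin{equation}\label{dark}
d_\omega(\gamma,\delta)=\tfrac12-\tfrac12\operatorname{Re}\varphi_\omega(L(\gamma\delta^{-1}))=\tfrac14\|(\gamma-\delta)^*\xi_\omega\|^2.
\end{equation}
For $\sigma\in\Gamma$, the state $\omega'=\omega\circ\kappa(\sigma^{-1})$ is again in $\Sigma$, and~\eqref{conj} shows that
\[
d_{\omega'}(\gamma,\delta)=\tfrac14\|(\gamma-\delta)^*\sigma\xi_\omega\|^2.
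\]
The vectors $\sigma\xi_\omega$ span a dense subspace of $H$. Consequently, if $d_\omega(\gamma_i,u)\to0$ for all $\omega\in\Sigma$, then $\gamma_i^*\to u^*$ strongly.

Suppose that the probe is complete, and that $u_i\in\Tl(B)$ converges strongly to a unitary $T$. Then also $u_i^*\to T^*$ strongly. By~\eqref{dark}, completeness applies and provides $u\in\Tl(B)$ with $u_i^*\to u^*$. So $T=u\in B$, and Theorem~\ref{closure} gives $B=\Cl(B'')$.

Suppose instead that the probe is saturated. The same argument shows that every norm limit of words lies in $B$, so that $\Tl(B)$ is a norm closed group. By functional calculus, a self-adjoint operator $x$ lies in $B$ if and only if all $e^{itx}$ do. Hence $\Rl(B)$ is norm closed, and it is a real vector space by the Trotter formula. It is closed under squaring, and under $(x,y)\mapsto i[x,y]$ by differentiation of $e^{itx}ye^{-itx}$. So $\Rl(B)+i\Rl(B)$ is a C*-algebra. Its normal elements are those with commuting real and imaginary parts, which are the elements of $B$.

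For the converses, use the probes of Example~\ref{standard}. If $\omega$ is the product state built from the linear state $\varphi$, then a direct calculation gives $d_\omega(\gamma,\delta)=\frac14\varphi((\gamma-\delta)(\gamma-\delta)^*)$. With all states of a C*-algebra, saturation is therefore the norm completeness of its unitary group. With the normal states of a W*-algebra, completeness is the $\sigma$-strong* completeness of its unitary group.
\end{proof}

Combining this with Theorem~\ref{sheaf} and~\cite[Theorem~5.4]{FF}, we obtain:

\begin{corollary}\label{equiv}
The category of W*-algebras and $*$-homomorphisms is equivalent to the category of those sheaves with self-action that have a complete probe, with almost $*$-homomorphisms as morphisms.
\end{corollary}

\section{Theories with composite systems as quantum theories}
\label{sectheory}

The definition of a probe still mentions one quantum object, namely $M_3$. Theorem~\ref{finite} lets us remove it from the axioms.

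\begin{definition}
A \emph{composite} of two systems $(A_1,S_1)$ and $(A_2,S_2)$ is a system $(A,S)$ with almost $*$-homomorphisms $A_1\to A$ and $A_2\to A$ whose ranges commute, such that any $\omega_1\in S_1$ and $\omega_2\in S_2$ are the restrictions of some $\omega\in S$.

A \emph{theory} is a class of systems in which any two members, possibly equal, have a composite in the class, which can be chosen finite when both are finite. It is \emph{nonclassical} if one of its finite systems has two noncommuting elements.
\end{definition}

We do not assume that states of a composite are determined by local measurements, nor that composites are unique or associative. The C*-algebras with their linear states form a nonclassical theory, and so do the W*-algebras with their normal states.

\begin{theorem}\label{main}
Every system $(B,S)$ in a nonclassical theory has a probe, given by its composite with a finite system of the theory. There are a complex Hilbert space $H$ and an injective map $\rho$ from $B$ to the normal operators on $H$ such that:
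\begin{enumerate}
\item $a$ and $b$ commute if and only if $\rho(a)$ and $\rho(b)$ do, and $\rho$ is a $*$-homomorphism on each commutative subalgebra;
\item $\rho(\act(u)b)=\rho(u)\rho(b)\rho(u)^*$ for all $u\in\Tl(B)$ and $b\in B$;
\item for each $\omega\in S$, there is a unit vector $\xi\in H$ with $\omega(b)=\langle\xi,\rho(b)\xi\rangle$ for all $b\in B$.
\end{enumerate}
If the probe is complete, then $\rho(B)$ consists of all normal elements of a von Neumann algebra. If $B$ is finite, then it is the normal part of a direct sum of matrix algebras.
\end{theorem}

\begin{proof}
The last statement is Theorem~\ref{finite}. In particular, a noncommutative finite system of the theory contains two nonzero orthogonal projections $p,p'$ that are exchanged by a unitary. Let $R$ be a finite composite of this system with itself, with maps $\zeta_1$ and $\zeta_2$. The four projections
\[
\zeta_1(q)\zeta_2(q'),\qquad q,q'\in\{p,p'\},
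\]
are pairwise orthogonal and unitarily equivalent. They are nonzero, because some state gives probability $1$ to both $\zeta_1(p)$ and $\zeta_2(p)$, and hence to their product. By Theorem~\ref{finite}, $R$ is the normal part of a direct sum of matrix algebras, and one summand must have size at least $4$. So there is an almost $*$-homomorphism $\Cl(Q)\to R$ under which $p_+$ is nonzero. Some state of the system $R$ then gives $p_+$ probability $1$.

Now let $(A,S')$ be a composite of $B$ and $R$, and put $\Sigma=\{\omega\in S'\mid\omega(p_+)=1\}$. Every state in $S$ extends to a state in $\Sigma$, so that $\Sigma$ separates $B$. The set $\Sigma$ is invariant under $\Tl(B)$, because $\Tl(B)$ fixes $p_+$. Hence we have a probe.

Let $\rho$ be the composite of the map $\pi$ of Theorem~\ref{rep} with the direct sum of the GNS representations of the $\varphi_\omega$ for $\omega\in\Sigma$. The three listed properties follow from Theorem~\ref{rep} and Lemma~\ref{basic}. The statement on complete probes was shown in the proof of Theorem~\ref{char}.
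\end{proof}

Thus a system like that of Example~\ref{plane}, although consistent by itself, cannot belong to the same theory as a qubit. Finiteness of composites was used only to get from a two-level system to a three-level one. It could be dropped if the following question had a positive answer.

\begin{problem}
Does an almost C*-algebra embed into a C*-algebra as soon as it has a probe with $M_2$ in place of $M_3$?
\end{problem}

\end{document}
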